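\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,tikz}
\usepackage[margin=1.15in]{geometry}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\half}{\frac12}

\title{Infinitely many integral 2-friezes, by cutting corners off a triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Morier-Genoud proved, using cluster algebras, that there are infinitely many
closed 2-friezes of positive integers of each width $m\ge5$. We give a short,
explicit and self-contained proof. Each solution of $a^2+b^2+1=3ab$ in
integers $1\le a\le b$ gives a convex nonagon, and hence a frieze of width~5.
Cutting a corner off the polygon increases the width by one.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{integral closed 2-frieze of width $m$} is an array of positive
integers, with $m$ infinite rows lying between two rows of 1s, in which every
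entry of those $m$ rows equals
\[
(\text{left neighbour})(\text{right neighbour})
-(\text{upper neighbour})(\text{lower neighbour}).
\]
As in \cite{MG,MOT}, we write $v_{i,j}$ for the entry in row $i-j$ and column
$i+j$, where $i,j\in\half\Z$ and $i-j\in\{-1,0,\dots,m\}$. Thus $v_{i,j}=1$
when $i-j$ is $-1$ or $m$, and otherwise
\begin{equation}\label{rule}
v_{i,j}=v_{i-\half,j-\half}\,v_{i+\half,j+\half}
       -v_{i-\half,j+\half}\,v_{i+\half,j-\half}.
\end{equation}

\begin{theorem}[Morier-Genoud {\cite[Theorem 1]{MG}}]
For every $m>4$ there are infinitely many integral closed 2-friezes of
width $m$.
\end{theorem}

\subsection*{Previous work}
The proof in \cite{MG}, which follows a suggestion of Fock, sets all the
variables of a cluster equal to 1 and shows that different clusters give
different friezes. It rests on four results:
\begin{itemize}
\item the cluster structure of type $A_2\times A_m$ on 2-friezes \cite{MOT};
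\item the Laurent phenomenon \cite{FZ1};
\item the finite type classification \cite{FZ2}, together with the fact that
$A_2\times A_m$ is of infinite type for $m>4$;
\item positivity of Laurent coefficients, for which \cite{MG} cites Nakajima,
and which Lee and Schiffler \cite{LS} later proved for all quivers.
\end{itemize}
The shortest version of the argument that I know is due to Gunawan and
Schiffler \cite{GS}. They prove, for every quiver, that different clusters
give different friezes. This still uses the Laurent phenomenon and positivity,
and the other two results are still needed to deduce the theorem.
Cuntz \cite{Cu} constructs explicit infinite families of positive integral
$\mathrm{SL}_3$-friezes, but these are wild, whereas those arising from
2-friezes are tame. I know of no earlier proof of the theorem that avoids
cluster algebras.

\subsection*{What is new}
The proof below quotes no result about friezes or cluster algebras. It uses
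only $3\times3$ determinants, two standard identities for the cross product,
and the fact that a convex polygon stays convex when a corner is cut off.
It also gives the friezes explicitly, in every width $m\ge5$.

The new ingredient is the family of nonagons in Lemma~\ref{nine}. The other
two lemmas are short versions of ideas of Morier-Genoud, Ovsienko and
Tabachnikov \cite{MOT}: Lemma~\ref{cut} plays the role of their
stabilization, and Lemma~\ref{frieze} is one direction of their correspondence
between convex polygons and positive friezes. Both are proved here in full.
The equation $a^2+b^2+1=3ab$ is Markov's equation with one variable equal
to 1, and we generate its solutions in the classical way.

\section{The proof}

Write $|A,B,C|=(A\times B)\cdot C$ for the determinant of three vectors. We
draw a nonzero vector $(x,y,z)$ with nonnegative coordinates as the point
$(x,y,z)/(x+y+z)$ of the triangle whose vertices are the standard basis
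vectors $e_1,e_2,e_3$. A combination of two independent vectors with positive
coefficients is then drawn strictly between them.

Convex polygons are understood to have no three collinear vertices. To
\emph{cut the corner} $B$ of a convex polygon is to replace the vertex $B$ by
two points, one in the interior of each side at $B$. The result is the
intersection of the polygon with a half-plane, and is a convex polygon with
one more vertex.

A \emph{good $n$-gon} is a sequence $V_1,\dots,V_n$ of nonzero vectors in
$\Z_{\ge0}^3$, indexed modulo $n$, which are drawn as the successive vertices
of a convex $n$-gon and satisfy $|V_p,V_{p+1},V_{p+2}|=1$ for all $p$.

\begin{lemma}\label{nine}
Let $1\le a\le b$ be integers with $3ab-a^2-b^2=1$. Put $c=a+b$ and $d=4b-a$.
Then the columns $V_1,\dots,V_9$ of
\[
\left(\begin{array}{ccc|ccc|ccc}
a&3&d& b&1&0& 0&1&c\\
0&1&c& a&3&d& b&1&0\\
b&1&0& 0&1&c& a&3&d
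\end{array}\right)
\]
form a good $9$-gon, and $|V_3,V_4,V_1|=b$.
\end{lemma}

\begin{proof}
The map $\sigma(x,y,z)=(z,x,y)$ has determinant 1, rotates the triangle, and
sends $V_p$ to $V_{p+3}$. So only three consecutive determinants need to be
checked:
\begin{gather*}
|V_1,V_2,V_3|=3bc-ac-bd=3ab-a^2-b^2=1,\\
|V_2,V_3,V_4|=|V_3,V_4,V_5|=ad-bc=3ab-a^2-b^2=1.
\end{gather*}
Also $|V_3,V_4,V_1|=(ad-bc)\,b=b$.

For convexity, put $X=e_1+bV_3$ (see Figure~\ref{fig}). The two displayed
equations give
\[
bc\,V_2=cV_1+X,\qquad aV_3=e_1+cV_4 .
\]
Hence $V_2$ lies strictly between $V_1$ and $X$, and $e_1,X,V_3,V_4,e_2$ are
distinct points lying in this order on a side of the triangle. By symmetry,
cutting the three corners of the triangle gives the convex hexagon
$V_1,X,V_4,\sigma X,V_7,\sigma^2X$. Now cut its corner $X$ at $V_2$ and $V_3$,
and cut $\sigma X$ and $\sigma^2X$ symmetrically. The result is
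$V_1,\dots,V_9$, which is therefore convex.
\end{proof}

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.9,font=\scriptsize]
\coordinate (A) at (0,0);
\coordinate (B) at (8,0);
\coordinate (C) at (4,6.928);
\coordinate (V1) at (2,3.464);
\coordinate (V2) at (2.4,1.386);
\coordinate (V3) at (3.2,0);
\coordinate (V4) at (4,0);
\coordinate (V5) at (5.6,1.386);
\coordinate (V6) at (6.4,2.771);
\coordinate (V7) at (6,3.464);
\coordinate (V8) at (4,4.157);
\coordinate (V9) at (2.4,4.157);
\coordinate (X) at (2.667,0);
\coordinate (Y) at (6.667,2.309);
\coordinate (W) at (2.667,4.619);
\draw (A)--(B)--(C)--cycle;
\draw[dashed] (V2)--(X) (V5)--(Y) (V8)--(W);
\draw[thick,fill=black!10]
 (V1)--(V2)--(V3)--(V4)--(V5)--(V6)--(V7)--(V8)--(V9)--cycle;
\foreach \k in {1,...,9} \fill (V\k) circle (1.6pt);
\node[below] at (A) {$e_1$};
\node[below] at (B) {$e_2$};
\node[above] at (C) {$e_3$};
\node[left] at (V1) {$V_1$};
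\node[left] at (V2) {$V_2$};
\node[below] at (V3) {$V_3$};
\node[below] at (V4) {$V_4$};
\node[below right] at (V5) {$V_5$};
\node[right] at (V6) {$V_6$};
\node[right] at (V7) {$V_7$};
\node[above] at (V8) {$V_8$};
\node[left] at (V9) {$V_9$};
\node[below] at (X) {$X$};
\node[right] at (Y) {$\sigma X$};
\node[left] at (W) {$\sigma^2X$};
\end{tikzpicture}
\caption{The nonagon for $a=b=1$.}\label{fig}
\end{figure}

\begin{lemma}\label{cut}
Let $Z,A,B,C,D$ be consecutive vertices of a good $n$-gon, $n\ge5$. Replacing
$B$ by the two vectors $A+B$, $B+C$ gives a good $(n+1)$-gon.
\end{lemma}

\begin{proof}
This cuts the corner $B$, so the polygon stays convex. The four new
consecutive determinants are
\begin{align*}
|Z,A,A+B|&=|Z,A,B|=1, & |A,A+B,B+C|&=|A,B,C|=1,\\
|A+B,B+C,C|&=|A,B,C|=1, & |B+C,C,D|&=|B,C,D|=1.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{frieze}
Given a good $n$-gon, $n\ge5$, put $U_p=V_p$ and
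$U_{p+\half}=V_p\times V_{p+1}$ for $p\in\Z$. Then the dot products
\[
v_{i,j}=U_i\cdot U_{j-\frac52}
\]
form an integral closed 2-frieze of width $n-4$.
\end{lemma}

\begin{proof}
We have $U_s=U_{s-\half}\times U_{s+\half}$ for every $s\in\half\Z$. For
$s\notin\Z$ this is the definition, and for $s\in\Z$ it follows from
$(A\times B)\times(B\times C)=|A,B,C|\,B$. Substitute this for both factors
of $U_i\cdot U_{j-\frac52}$. Then the rule \eqref{rule} is exactly Lagrange's
identity
\[
(A\times B)\cdot(C\times D)=(A\cdot C)(B\cdot D)-(A\cdot D)(B\cdot C).
\]

Of the two indices $i$ and $j-\frac52$, one is an integer $q$ and the other is
$p+\half$ with $p\in\Z$. So $v_{i,j}=|V_p,V_{p+1},V_q|$, which is an integer.
As $i-j$ runs from $-1$ to $n-4$, the distance between $q$ and $p+\half$ runs
from $\frac32$ to $n-\frac32$. In particular $q\not\equiv p,\,p+1\pmod n$. By
convexity, $V_q$ and $V_{p+2}$ lie strictly on the same side of the line
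$V_pV_{p+1}$. Thus $v_{i,j}$ has the same sign as $|V_p,V_{p+1},V_{p+2}|=1$,
and is positive. In the two extreme rows, $q\equiv p-1$ or
$q\equiv p+2\pmod n$, so $v_{i,j}=1$.
\end{proof}

\begin{proof}[Proof of the theorem]
The pair $(a,b)=(1,1)$ satisfies the hypotheses of Lemma~\ref{nine}. The
substitution $(a,b)\mapsto(b,3b-a)$ preserves these hypotheses and increases
$b$. So there are such pairs with $b=1,2,5,13,34,\dots$ arbitrarily large.

Fix $m\ge5$. For each pair, take the nonagon of Lemma~\ref{nine} and apply
Lemma~\ref{cut} a total of $m-5$ times, always to the last vertex of the list.
This gives a good $(m+4)$-gon with the same $V_1,\dots,V_8$. By
Lemma~\ref{frieze} we obtain an integral closed 2-frieze of width $m$ in which
\[
v_{\frac72,\frac72}=|V_3,V_4,V_1|=b .
\]
Different values of $b$ therefore give different friezes.
\end{proof}

\section{Remarks}

Nothing in this section is needed for the proof.

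\subsection*{Counting up to symmetry}
The sequence $(U_s)$ is periodic, so each of our friezes has a largest entry,
and that entry is at least $b$. Hence there are still infinitely many friezes
of each width $m\ge5$ if we identify those that differ by translations or
reflections.

\subsection*{Where $c$ and $d$ come from}
Look for a $\sigma$-symmetric nonagon that begins $(a,0,b)$, $(3,1,1)$,
$(d,c,0)$. Its nine consecutive determinants equal 1 exactly when
\[
(3b-a)c-bd=1,\qquad -bc+ad=1 .
\]
This is a linear system for $(c,d)$ with determinant $3ab-a^2-b^2$. When that
determinant is 1 the solution is integral, namely $(c,d)=(a+b,\,4b-a)$.

\subsection*{The friezes of width 5}
Put $h=a^2-ab+3b^2$. By symmetry, all entries of the five inner rows are among
the following determinants $|V_p,V_{p+1},V_{p+k}|$, simplified using
$a^2+b^2+1=3ab$:
\[
\begin{array}{c|ccccc}
 &k=3&k=4&k=5&k=6&k=7\\ \hline
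p=1&1&2d&10b^2-2&h&2c\\
p=2&10b&5h&10ab-4&10a&5\\
p=3&c&a&3&d&b
\end{array}
\]
They are visibly positive, which checks the convexity in Lemma~\ref{nine}
independently. The first inner row of the frieze repeats $b,1,2c,10b,5,c$. For
$(a,b)=(1,2)$ the frieze is the periodic repetition of the block
\[
\begin{array}{cccccc}
1&1&1&1&1&1\\
2&1&6&20&5&3\\
1&11&14&10&55&7\\
38&3&16&38&3&16\\
10&55&7&1&11&14\\
20&5&3&2&1&6\\
1&1&1&1&1&1
\end{array}
\]

\end{document}
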